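\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Meas}{\mathrm{Meas}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\mb}[1]{\{\!\{#1\}\!\}}

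\begin{document}

\title[The sharp growth exponent for reducibility]{The Sharp Growth Exponent for Reducibility of the 1-d Quantum Harmonic Oscillator with Oscillating Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation
\[
\ii\partial_tu=-\partial_x^2u+x^2u+\e\la x\ra^{\mu}W(\nu x,\omega t)u,\qquad x\in\R,\quad 0\le\mu\le1,
\]
is reducible for small $\e$ and most frequencies $\omega$. Here $W$ is any sufficiently smooth real function on $\T^d\times\T^n$ and $\nu\in\R^d$ is arbitrary. Liang and Luo obtained this for $\mu<\frac13$, odd $W$ and Diophantine $\nu$. Our range is optimal: if $\mu>1$, the potential $\e\la x\ra^\mu\cos(\nu x-\omega t)$ carries a wave packet to infinity for all positive $\e$, $\nu$ and $\omega$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the results}
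We study the equation
\begin{equation}\label{main}
\ii\partial_tu=H_\e(\omega t)u,\qquad H_\e(\theta)=-\partial_x^2+x^2+\e V(x,\theta),\qquad x\in\R,
\end{equation}
where $\omega\in D_0=[1,2]^n$ and $V$ is a real function on $\R\times\T^n$. The model we have in mind is
\begin{equation}\label{model}
V(x,\theta)=\la x\ra^\mu W(\nu x,\theta),\qquad W:\T^d\times\T^n\to\R,\quad \nu\in\R^d.
\end{equation}
Liang and Luo \cite{LL} reduced \eqref{main}--\eqref{model} in $\cH^1$ when $0\le\mu<\frac13$, $W$ is odd in its first argument, and $\nu$ is Diophantine. We determine the exact range of $\mu$ for general $W$ and $\nu$. Some definitions come first.

\smallskip\noindent{\bf Hermite functions.} We write $T=-\partial_x^2+x^2$ and denote its normalized eigenfunctions by $h_j$, so that $Th_j=(2j-1)h_j$ for $j\ge1$. Matrices always refer to this basis: $Q_{ij}=\la Qh_j,h_i\ra$.

\smallskip\noindent{\bf The spaces $\cH^s$.} For $s\in\R$, the space $\cH^s$ consists of the series $u=\sum u_jh_j$ with $\|u\|_s^2=\sum j^s|u_j|^2<\infty$. The norm of an operator from $\cH^s$ to $\cH^{s'}$ is written $\|\cdot\|_{s\to s'}$.

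\smallskip\noindent{\bf Lipschitz norm.} For a function $f$ on $D\subset D_0$, we let $|f|_D$ be the sum of $\sup_D|f|$ and the Lipschitz constant of $f$.

\smallskip\noindent{\bf Reducibility.} Equation \eqref{main} is \emph{reducible} if there are a strongly continuous family $\Psi(\theta)$, $\theta\in\T^n$, of unitary operators on $L^2(\R)$ and a real diagonal operator $\Lambda=\diag(\lambda_j)$ such that $u(t)=\Psi(\omega t)e^{-\ii t\Lambda}v$ solves \eqref{main}, in the sense of distributions, for every $v\in L^2(\R)$.

\begin{Theorem}\label{thmA}
For all integers $n\ge1$ and $s\ge2$ there are $r=r(n,s)$ and $c=c(n,s)>0$ with the following property. Assume that $V$ is of class $C^r$ and
\begin{equation}\label{hyp}
|\partial_x^j\partial_\theta^\alpha V(x,\theta)|\le C_V\la x\ra,\qquad j+|\alpha|\le r.
\end{equation}
Then there are $\e_*,C>0$, depending only on $n,s,C_V$, such that for $0<\e<\e_*$ equation \eqref{main} is reducible for all $\omega$ in a closed set $D_\e$ with $\Meas(D_0\setminus D_\e)\le C\e^c$.

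More precisely, for $\omega\in D_\e$, $\theta\in\T^n$, $|s'|\le s$ and $|\alpha|\le s$,
\begin{gather}
\|\Psi(\theta)^{\pm1}\|_{s'\to s'}\le C,\qquad \|\partial_\theta^\alpha(\Psi(\theta)-\Id)\|_{s'+|\alpha|+1\to s'}\le C\e^{1/4},\label{estPsi}\\
|\lambda_j-(2j-1)|\le C\e^{1/4}j^{1/2},\qquad |\lambda_{j+1}-\lambda_j-2|_{D_\e}\le C\e^{1/4}j^{-1/5}.\label{estLam}
\end{gather}
In particular, all this holds for the potential \eqref{model} with any $0\le\mu\le1$, any $W\in C^r(\T^d\times\T^n)$ and any $\nu\in\R^d$.
\end{Theorem}

\begin{remark}
For $\omega\in D_\e$ the solutions are therefore almost periodic and satisfy $\|u(t)\|_{s'}\le C\|u(0)\|_{s'}$ for all $t\in\R$ and $|s'|\le s$. The Floquet operator $-\ii\omega\cdot\partial_\theta+H_\e(\theta)$ has the complete system of eigenfunctions $e^{\ii k\cdot\theta}\Psi(\theta)h_j$.
\end{remark}

The next theorem shows that the exponent $1$ cannot be raised. It also shows that at $\mu=1$ the smallness of $\e$ is needed, whatever the frequency.

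\begin{Theorem}\label{thmB}
Let $V(x,\theta)=\la x\ra^\mu\cos(\nu x-\theta_1)$ with $\nu>0$, and let $\omega_1>0$. Assume that $\mu>1$ and $\e>0$, or that $\mu=1$ and $\e\nu>2$. Then \eqref{main} is not reducible.

More precisely, there are $t_0,L>0$ and $u_0\in C_c^\infty(\R)$ with $\|u_0\|_0=1$ such that every solution $u\in C([t_0,\infty),L^2)$ with $u(t_0)=u_0$ and constant $L^2$ norm satisfies
\begin{equation}\label{escape}
\int_{|x-\omega_1t/\nu|\le L}|u(t,x)|^2dx\ge\frac12,\qquad t\ge t_0.
\end{equation}
In particular $\|u(t)\|_s\ge c_st^s$ for all $s>0$ and large $t$, with $c_s>0$.
\end{Theorem}

\begin{remark}
For $\mu<2$ the operators $H_\e(\theta)$ have the common domain $\cH^2$, and the solution in Theorem \ref{thmB} exists and is unique by the standard theory. The potential has zero mean in $\varphi=\nu x$ and has the form considered in \cite[Corollary 1.5]{LL}, but it is not odd in $\varphi$. We do not decide whether oddness could restore reducibility for some $\mu>1$.
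\end{remark}

The theorem of \cite{LL} also says that $\Psi-\Id$ and $\Lambda-T$ are smoothing. This remains true up to $\mu=\frac12$, with a larger gain.

\begin{Theorem}\label{thmC}
Let $V$ be given by \eqref{model} with $0\le\mu<\frac12$, and let $0<\rho<\frac12-\mu$. Assume that $\int_{\T^d}W(\varphi,\theta)d\varphi=0$ and that $|k\cdot\nu|\ge\gamma_0|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$, with some $\gamma_0,\tau>0$. Then Theorem \ref{thmA} holds with the additional bounds
\[
\|\partial_\theta^\alpha(\Psi(\theta)-\Id)\|_{s'\to s'+\rho}\le C\e^{1/4},\qquad |\lambda_j-(2j-1)|_{D_\e}\le C\e^{1/4}j^{-\rho/2}.
\]
Here $r$ and $c$ may also depend on $d,\tau,\mu,\rho$, and $\e_*$ and $C$ on all the data.
\end{Theorem}

\begin{remark}
In \cite{LL} these two gains are $\frac16-\frac\mu2$ and $\frac13-\mu$. Unlike \cite{LL}, we do not compute the number $r$ of derivatives, and we make no attempt to optimize the powers of $\e$.
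\end{remark}

\subsection{Related results and a key proposition}
For potentials that decay in $x$, reducibility of \eqref{main} was studied in \cite{Wang,GT,WL}. Bambusi \cite{BamI,BamII} and Bambusi and Montalto \cite{BM} treated unbounded perturbations that are symbols, so that each derivative improves the behaviour at infinity. Oscillating terms such as $\cos(x-\omega t)$ are excluded there; see \cite[Remark 2.7]{BamII}.

Liang and Luo \cite{LL} reached oscillating perturbations by proving that the matrix elements of $\la x\ra^\mu e^{\ii kx}$ decay when $\mu<\frac13$. Their method was carried over to anharmonic oscillators in \cite{LW1}, and to phases $k|x|^\beta$ with $\beta>1$ in \cite{XLWL}. To our knowledge the range $\mu<\frac13$ for \eqref{model} had not been enlarged.

For bounded potentials analytic in $\theta$, Liang and Wang \cite{LW2} proved reducibility when $x\partial_xV$ is bounded. Haus and Wang \cite{HW} weakened this to $|\partial_xV|\le C\la x\ra^{\delta}$ with $\delta<1$. These results need only one derivative in $x$, so they are not contained in Theorem \ref{thmA}, but they require $V$ to be bounded. The examples of growing Sobolev norms in \cite{Del,Mas} use a resonance between the forcing and the oscillator. No resonance is involved in Theorem \ref{thmB}.

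Put
\[
D^\gamma=\{\omega\in D_0:\ |\omega\cdot k+2l|\ge\gamma|k|^{-n-1}\ \text{ for all } k\in\Z^n\setminus\{0\},\ l\in\Z\}.
\]
This set is closed and $\Meas(D_0\setminus D^\gamma)\le C\gamma$. In place of a decay estimate for the matrix of $V$ we prove the following normal form.

\begin{Proposition}\label{key}
Let $M\ge2$ be an integer. There are $r$ and $c>0$, depending on $n$ and $M$, such that the following holds if $V$ satisfies \eqref{hyp}, $\e$ is small and $\gamma=\e^c$. For $\omega\in D^\gamma$ there are unitary operators $U(\theta)$, real numbers $f_j$ and Hermitian operators $Q(\theta)$ with
\begin{equation}\label{nf}
U^*H_\e U-\ii U^*\,\omega\cdot\partial_\theta U=T+\diag(f_j)+Q.
\end{equation}
For $|s'|,|\alpha|\le M$ they satisfy
\begin{gather*}
\|U^{\pm1}\|_{s'\to s'}\le C,\qquad\|\partial_\theta^\alpha(U-\Id)\|_{s'+|\alpha|+1\to s'}\le C\e^{1/2},\\
|f_j|\le C\e^{1/2}j^{1/2},\qquad|f_{j+1}-f_j|_{D^\gamma}\le C\e^{1/2}j^{-1/5},\\
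|\widehat Q_{ij}(k)|_{D^\gamma}\le C\e^{1/2}(|k|+i+j)^{-M}.
\end{gather*}
Suppose in addition that $V=\partial_xV_1(x,\theta)$, where $|\partial_x^j\partial_\theta^\alpha V_1|\le C\la x\ra^\mu$ for $j+|\alpha|\le r+1$, and that $\mu\ge0$ and $0<\rho<\frac12-\mu$. Then, with $r$ and $c$ depending also on $\mu$ and $\rho$,
\begin{equation}\label{extra}
\|\partial_\theta^\alpha(U-\Id)\|_{s'\to s'+\rho}\le C\e^{1/2},\qquad|f_j|_{D^\gamma}\le C\e^{1/2}j^{-\rho/2}.
\end{equation}
\end{Proposition}

The plan of first making the perturbation smoothing and then applying a KAM scheme is that of \cite{BBM,BamI}, and averaging along the periodic flow goes back to Weinstein \cite{Wei}. The difficulty here is that, on the circle of radius $R$ in phase space, $V$ has size $R$ and oscillates on the angular scale $R^{-1}$. The usual expansions then gain nothing.

We therefore average first over a very short time, of order $R^{-1/2-\delta}$. After this step the derivatives of the symbol with respect to the action are concentrated near the two turning points. Their integrals over the circle gain almost a factor $R^{-1/2}$, and this lets us solve the Hamilton--Jacobi equation approximately. In that equation we solve for the action in terms of the energy, a device familiar from Littlewood's boundedness problem \cite{Levi}. We then quantize the resulting canonical map.

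Section \ref{s2} contains a KAM theorem for smoothing perturbations. In Section \ref{s3} we deduce Theorems \ref{thmA} and \ref{thmC} from it and from Proposition \ref{key}, and we prove Theorem \ref{thmB}. Proposition \ref{key} is proved in Section \ref{s4}. Three lemmas of symbolic calculus are proved in the Appendix.

\smallskip\noindent{\it Notations.} We write $\la x\ra=(1+|x|^2)^{1/2}$, $\T=\R/2\pi\Z$ and $|k|=\sum|k_j|$. A hat denotes a Fourier coefficient in $\theta$, and a dot denotes the derivative $\omega\cdot\partial_\theta$. An operator has \emph{order} $m$ if it is bounded from $\cH^{s+m}$ to $\cH^s$ for every $s$.

\section{A KAM theorem}\label{s2}
The scheme of this section is of a known type. As in \cite{BBHM}, the small divisors may lose derivatives in space because the perturbation is smoothing. As in \cite{LW2,HW}, only differences of eigenvalues have to be controlled. We include the short proof.

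\subsection{Setting}
Let $D\subset D_0$ be closed. For a matrix $Q(\theta,\omega)$, $\omega\in D$, and $p\ge0$ we set
\[
[Q]_p=\sum_{k\in\Z^n}\sum_{i,j\ge1}(|k|+i+j)^p\,|\widehat Q_{ij}(k)|_D .
\]
The weight of a term in a product is at most the sum of the weights of the two factors, and all weights are at least $2$. Hence
\begin{equation}\label{tame}
[AB]_p\le[A]_p[B]_p,\qquad[AB]_p\le C_p\big([A]_p[B]_0+[A]_0[B]_p\big).
\end{equation}
Also $\|\partial_\theta^\alpha Q\|_{-s\to s}\le[Q]_{s+|\alpha|}$ for $s\ge0$.

\subsection{The reducibility theorem}
\begin{Theorem}\label{KAM}
Let $p\ge1$ and $b=64(n+p+2)$. Let $\Lambda=\diag(\lambda_j(\omega))$ be real and $Q$ Hermitian, with
\[
|\lambda_i-\lambda_j-2(i-j)|_D\le\eta|i-j|,\qquad[Q]_b\le\eta.
\]
If $\eta<\eta_*(n,p)$, there is a closed set $D'\subset D$ with $\Meas(D\setminus D')\le C\eta^{1/32}$ on which the following holds. There are a unitary $\Phi(\theta,\omega)$ and a real diagonal $\Lambda^\infty(\omega)$ such that
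\[
\Phi^*(\Lambda+Q)\Phi-\ii\Phi^*\dot\Phi=\Lambda^\infty,\qquad[\Phi^{\pm1}-\Id]_p+[\Lambda^\infty-\Lambda]_1\le C\eta^{1/2}.
\]
\end{Theorem}

\begin{proof}
Put $\eta_m=\eta^{(3/2)^m}$ and $N_m=\eta_m^{-2/b}$. Suppose that after $m$ steps we have $\Lambda_m=\diag(\lambda_j^m)$ and $Q_m$ on a closed set, with
\[
[Q_m]_0\le\eta_m,\qquad[Q_m]_b\le2\eta,\qquad|\lambda_i^m-\lambda_j^m-2(i-j)|\le3\eta|i-j|,
\]
the last bound being in the Lipschitz norm. Remove the $\omega$ for which
\begin{equation}\label{bad}
|\omega\cdot k+\lambda_i^m-\lambda_j^m|<\eta_m^{1/16}
\end{equation}
for some $(k,i,j)$ with $|k|+i+j\le N_m$ and $(k,i-j)\ne(0,0)$.

The set \eqref{bad} is empty unless $k\neq0$ and $|i-j|\le C|k|$. In that case $\lambda_i^m-\lambda_j^m$ has Lipschitz constant at most $C\eta|k|$. So the set meets each line parallel to $k$ in a set of diameter at most $C\eta_m^{1/16}$. There are at most $CN_m^{n+2}\le C\eta_m^{-1/32}$ triples. We have therefore removed a set of measure at most $C\eta_m^{1/32}$, and what remains is closed.

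Let $Q'$ be the part of $Q_m$ with $|k|+i+j\le N_m$, and let $Z$ be the part of $Q'$ with $k=0$ and $i=j$. Define the Hermitian matrix $X$ by
\[
\widehat X_{ij}(k)=\frac{\widehat{Q'}_{ij}(k)}{\ii(\omega\cdot k+\lambda^m_i-\lambda^m_j)}\quad\text{if }(k,i-j)\ne(0,0),\qquad\widehat X_{jj}(0)=0.
\]
Then $\ii[X,\Lambda_m]-\dot X=Z-Q'$. For every $q\ge0$ we have
\[
[X]_q\le CN_m\eta_m^{-1/8}[Q_m]_q\le\eta_m^{-1/4}[Q_m]_q.
\]
The change of variables $e^{-\ii X}$ gives $\Lambda_{m+1}=\Lambda_m+Z$ and
\[
Q_{m+1}=Q_m-Q'+\sum_{l\ge1}(\ii\,\mathrm{ad}\,X)^l\Big(\frac{Q_m}{l!}+\frac{Z-Q'}{(l+1)!}\Big).
\]
By \eqref{tame},
\[
[Q_{m+1}]_0\le N_m^{-b}[Q_m]_b+C\eta_m^{7/4}\le\eta_{m+1},\qquad[Q_{m+1}]_b\le(1+C\eta_m^{3/4})[Q_m]_b .
\]
Since $\prod(1+C\eta_m^{3/4})\le2$, $[Z]_0\le\eta_m$ and $\sum\eta_m\le2\eta$, the induction continues. Finally $[X]_p\le N_m^p\eta_m^{3/4}\le\eta_m^{1/2}$ and $[Z]_1\le N_m\eta_m\le\eta_m^{1/2}$. Hence the product of the transformations and the sequence $\Lambda_m$ converge with the stated bounds, and the conjugacy passes to the limit.
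\end{proof}

\section{Application to the quantum harmonic oscillator: proof of the main theorems}\label{s3}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $p=3s+1$, $b$ as in Theorem \ref{KAM}, and $M=b+n+3$. Proposition \ref{key} gives \eqref{nf} with $[Q]_b\le C\e^{1/2}$ and $|f_i-f_j|_{D^\gamma}\le C\e^{1/2}|i-j|$. Apply Theorem \ref{KAM} to $T+\diag(f_j)$ and $Q$, with $D=D^\gamma$ and $\eta=C\e^{1/2}$. Put
\[
D_\e=D',\qquad\Psi=U\Phi,\qquad\Lambda=\Lambda^\infty.
\]
The excluded set has measure at most $C\e^c+C\e^{1/64}$. The bounds \eqref{estPsi} and \eqref{estLam} follow from those on $U$, $f_j$, $\Phi$ and $\Lambda^\infty$, since $\Psi-\Id=(U-\Id)\Phi+(\Phi-\Id)$. They imply that $\Psi$ is strongly continuous on $L^2$.

We have $H_\e\Psi-\ii\dot\Psi=\Psi\Lambda$. So $\Psi(\omega t)e^{-\ii t\Lambda}v$ solves \eqref{main} when $v$ is a finite combination of Hermite functions, and by density for all $v\in L^2$. Finally, \eqref{model} satisfies \eqref{hyp} when $\mu\le1$ and $W\in C^r$.
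\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Fourier series, $W=\nu\cdot\partial_\varphi W_1$, where $W_1$ has at most $\tau+d+2$ derivatives fewer than $W$. An integration by parts shows that $V_1=\int_0^xV(y,\theta)dy$ and its derivatives are $O(\la x\ra^\mu)$. Now repeat the last proof using \eqref{extra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $P(x,t)=x^2+\e\la x\ra^\mu\cos(\nu x-\omega_1t)$ and $H=-\partial_x^2+P$. We build a wave packet, in the spirit of \cite{Hag}, at the bottom of a moving well of $P$.

(a) \emph{The well.} In terms of $\vartheta=\nu x-\omega_1t$, the equation $\partial_xP=0$ reads
\[
\sin\vartheta=\frac{2x}{\e\nu\la x\ra^\mu}+\frac{\mu x}{\nu\la x\ra^2}\cos\vartheta,\qquad x=\frac{\omega_1t+\vartheta}{\nu}.
\]
As $t\to\infty$ with $\vartheta$ bounded, the right side of the first equation tends to $0$ if $\mu>1$, and to $2/(\e\nu)<1$ if $\mu=1$. Its derivatives tend to $0$. Write the limit as $\sin\vartheta_0$ with $\cos\vartheta_0<0$. The implicit function theorem gives, for large $t$, a solution $\vartheta(t)\to\vartheta_0$ with bounded derivatives of all orders.

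Put $X(t)=(\omega_1t+\vartheta(t))/\nu$. Then $\partial_x^2P(X,t)=(\e\nu^2|\cos\vartheta_0|+o(1))X^\mu$. Hence
\[
\ell(t)=\big(\tfrac12\partial_x^2P(X(t),t)\big)^{-1/4}
\]
is comparable to $t^{-\mu/4}$, and all its derivatives are $O(\ell)$. For $j\ge1$ and $|x-X|\le1$, all $t$-derivatives of $\partial_x^jP$ are $O(\ell^{-4})$.

(b) \emph{An approximate solution.} Substitute $\ell^{-1/2}w(y,t)$ with $y=(x-X)/\ell$. By Taylor's formula, on $|\ell y|\le1$ the operator $\ell^2(H-\ii\partial_t-P(X,t))$ becomes $T+B+O(\ell^{14}|y|^{16})$. Here $T$ acts in $y$ and
\[
B=\sum_{j=3}^{15}c_j(t)\ell^{j-2}y^j+\ii\ell X'\partial_y+\ii\ell\ell'\big(y\partial_y+\tfrac12\big)-\ii\ell^2\partial_t ,
\]
where $c_j=\ell^4\partial_x^jP(X,t)/j!$ is bounded with all its derivatives.

Let $\mathcal F_j$ be the space of finite combinations of Hermite functions whose coefficients are $O(\ell^j)$ together with all their derivatives. Then $B\mathcal F_j\subset\mathcal F_{j+1}$. Start from $w_1=h_1$ and $E_1=1$, and define
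\begin{gather*}
g_j=(T+B-E_j)w_j,\qquad E_{j+1}=E_j+\la g_j,h_1\ra,\\
w_{j+1}=w_j-(T-1)^{-1}\big(g_j-\la g_j,h_1\ra h_1\big),
\end{gather*}
where the inverse is taken on $h_1^\perp$. We have
\[
g_{j+1}=(B+1-E_j)(w_{j+1}-w_j)-\la g_j,h_1\ra(w_{j+1}-h_1).
\]
By induction, $g_j\in\mathcal F_j$ and $w_j-h_1\in\mathcal F_1$, and $E_j-1$ is $O(\ell)$ with all its derivatives.

Take $w=w_{14}$ and return to the variable $x$. Multiply by a cutoff in $x-X(t)$ which is supported in $[-1,1]$ and equals $1$ near $0$. This creates errors smaller than any power of $\ell$. After normalizing we obtain a smooth function $\tilde v$ and a complex function $E(t)$ with
\[
\|\tilde v(t)\|_0=1,\qquad\|(H-\ii\partial_t-E(t))\tilde v\|_0\le C\ell^{12}\le Ct^{-3}.
\]
The number $\la(H-\ii\partial_t)\tilde v,\tilde v\ra$ is real, because $\|\tilde v\|_0$ is constant. So $|\mathrm{Im}\,E|\le Ct^{-3}$. The function $v=\exp(-\ii\int^t\mathrm{Re}\,E)\,\tilde v$ therefore has norm $1$, is supported in $|x-X(t)|\le1$, and satisfies $\|(H-\ii\partial_t)v\|_0\le Ct^{-3}$.

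(c) \emph{Conclusion.} Let $u_0=v(t_0)$. Testing the equation for $u$ against $v$ gives $|\la u(t),v(t)\ra-1|\le Ct_0^{-2}$. For large $t_0$ this proves \eqref{escape}.

If \eqref{main} were reducible, one of the solutions $\Psi(\omega t)e^{-\ii t\Lambda}v_0$ would equal $u_0$ at time $t_0$. Its range is relatively compact in $L^2$, since $\Lambda$ is diagonal and $\Psi$ is strongly continuous on a torus. This contradicts \eqref{escape}.
\end{proof}

\section{Estimates on symbols and proof of Proposition \ref{key}}\label{s4}
Until Subsection \ref{end} we assume that \eqref{hyp} holds for derivatives of all orders, with constants depending on the order. We divide \eqref{nf} by $2$ and rename $\omega/2$ and $\e/2$ as $\omega$ and $\e$. Thus $\omega$ now ranges over $[\frac12,1]^n$, and the operator to be conjugated is
\[
K_0+\e V,\qquad K_0=-\ii\omega\cdot\partial_\theta+\tfrac12T .
\]
We keep the name $D^\gamma$ for the rescaled set. On it, $|1-e^{2\pi\ii\omega\cdot k}|\ge2\gamma|k|^{-n-1}$ for $k\ne0$.

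\subsection{Classes of symbols}
Let $z=(x,\xi)$ and $R=\la z\ra$. We use the coordinates
\[
x=\sqrt{2I}\sin\phi,\qquad\xi=\sqrt{2I}\cos\phi.
\]
Then $\partial_\phi=\xi\partial_x-x\partial_\xi$, and the Poisson bracket is $\{p,q\}=\partial_Ip\,\partial_\phi q-\partial_\phi p\,\partial_Iq$. We write $p^w$ for the Weyl quantization of $p$, and $\mb{p,q}$ for the symbol of $\ii[p^w,q^w]$. Since $\frac12T=I^w$ and $I$ is quadratic in $z$, we have exactly
\begin{equation}\label{comm}
\ii[X^w,K_0]=-(\cL X)^w,\qquad\cL=\omega\cdot\partial_\theta+\partial_\phi .
\end{equation}

Symbols depend on $(\theta,\omega)$. The notation $\partial^\alpha$ stands for a derivative in $(\theta,\omega)$ which is of order at most one in $\omega$. Fix a small $\delta>0$ and put
\[
\kappa=\tfrac12+\delta,\qquad\beta=\tfrac12-2\delta,\qquad\mathsf w=(1+R^{1-\kappa}|\cos\phi|)^{-1}.
\]
The weight $\mathsf w$ is concentrated at the turning points $\xi=0$:
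\begin{equation}\label{weight}
\mathsf w\ge\tfrac12R^{-1/2},\qquad\int_0^{2\pi}\mathsf w\,d\phi\le CR^{\kappa-1}\log(1+R)\le CR^{-\beta}.
\end{equation}
We define four classes of smooth functions on $\R^2$ by the following bounds, required for all $a,b,\alpha$:
\begin{align*}
\Sigma^m:&\quad|\partial_x^a\partial_\xi^b\partial^\alpha p|\le CR^{m-b/2};\\
\cS^m:&\quad|\partial_I^a\partial_\phi^b\partial^\alpha p|\le CR^{m-a+\kappa b},\quad\text{and }p=0\text{ for }I\le1;\\
\cG^m:&\quad|\partial_I^a\partial_\phi^b\partial^\alpha p|\le C\,\mathsf w\,R^{m-a+\kappa b},\quad\text{and }p=0\text{ for }I\le1;\\
\Gamma^m:&\quad|\partial_I^a\partial_\phi^b\partial^\alpha p|\le CR^{m-a+b/2+\sigma(1+a+b+|\alpha|)}\quad\text{for }I\ge1 .
\end{align*}
In $\Gamma^m$ we also require all derivatives in $(z,\theta,\omega)$ of the above kind to be bounded on $I\le2$. Note that $V\in\Sigma^1$. Finally, $\cO^m$ is the class of operators $Q(\theta,\omega)$ such that $\partial^\alpha Q$ has order $m+|\alpha|$ for all $\alpha$. Clearly $\cO^m\cO^{m'}\subset\cO^{m+m'}$.

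We adopt three conventions.

(i) The number $\sigma$ in $\Gamma^m$ is a multiple $C\delta$ of $\delta$, and the factor $C$ may grow from one step to the next. For example $\cS^{m+4\delta}\subset\Gamma^m$. The classes $\Gamma^m$ are used only from Subsection \ref{HJ} on, where the number of steps is bounded in terms of $M$, independently of $\delta$. We can therefore fix $\delta=\delta(n,M)$ so that $\sigma\le\frac1{100}$ throughout.

(ii) An element of a class is \emph{small} if each of its seminorms is at most $C\e\gamma^{-C'}$, with constants depending on the seminorm. The proof consists of finitely many operations. For each of them, a given seminorm of the result is controlled by finitely many seminorms of the data. So only finitely many seminorms are ever used. This determines $r$. It also lets us choose $c$ so that, with $\gamma=\e^c$, all the bounds $C\e\gamma^{-C'}$ that occur are at most $C\e^{1/2}$.

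(iii) All objects are defined for every $\omega\in[\frac12,1]^n$, but the conjugation identities are asserted only for $\omega\in D^\gamma$. We put $M'=3M+1$. We write $A\equiv B$ if, on $D^\gamma$, the difference $A-B$ coincides with a small Hermitian element of $\cO^{-M'}$. For instance, a small real symbol with compact support in $z$ can be discarded.

The next three lemmas are proved in the Appendix.

\begin{lemma}\label{calc}
{\rm(a)} If $p\in\Sigma^m$ and $q\in\Sigma^{m'}$, then $\mb{p,q}\in\Sigma^{m+m'-1/2}$.

{\rm(b)} If $p\in\Gamma^m$ and $q\in\Gamma^{m'}$, then
\[
\mb{p,q}\in\Gamma^{m+m'-1/2},\qquad\mb{p,q}-\{p,q\}\in\Gamma^{m+m'-3/2}.
\]

{\rm(c)} If $p\in\cS^1$, $\partial_Ip\in\Gamma^{-1/2}$, $\partial_\phi p\in\Gamma^1$ and $q\in\Gamma^1$, then $\mb{p,q}-\{p,q\}\in\Gamma^0$.

{\rm(d)} The operator $(\partial^\alpha p)^w$ has order $m$ if $p\in\Sigma^m$ or $p\in\cS^m$. It has order $m+\sigma(1+|\alpha|)$ if $p\in\Gamma^m$.
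\end{lemma}

\begin{lemma}\label{flow}
Let $X_t$, $0\le t\le1$, be a continuous family of real symbols, small in one of the classes $\Sigma^{1/2}$, $\cS^1$, $\Gamma^0$. Then the problem $\ii\partial_tU_t=X_t^wU_t$, $U_0=\Id$, defines unitary operators such that $U_t^{\pm1}\in\cO^0$ and $U_t-\Id$ is small in $\cO^1$.
\end{lemma}

We call a finite product of such operators \emph{admissible}. An admissible $U$ has the properties stated in the lemma, and conjugation by $U$ preserves the relation $\equiv$. If $X$ does not depend on $t$, we use Taylor's formula
\begin{equation}\label{lie}
\begin{split}
e^{\ii X^w}Ke^{-\ii X^w}={}&\sum_{l<L}\frac{(\ii\,\mathrm{ad}\,X^w)^lK}{l!}\\
&+\int_0^1\frac{(1-t)^{L-1}}{(L-1)!}\,e^{\ii tX^w}\big((\ii\,\mathrm{ad}\,X^w)^LK\big)e^{-\ii tX^w}dt .
\end{split}
\end{equation}

\begin{lemma}\label{change}
{\rm(a)} If $u\in\cS^1$ is real and small, then $(\phi,I)\mapsto(\phi,I+u)$ is a diffeomorphism whose inverse is of the same kind. Composition with it preserves $\cS^m$, $\cG^m$ and $\Gamma^m$.

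{\rm(b)} If $v\in\cS^{-\beta}$ is real and $|\partial_\phi v|\le\frac12$, then composition with $(\phi,I)\mapsto(\phi+v,I)$, or with its inverse, preserves $\Gamma^m$.
\end{lemma}

\subsection{Averaging over short times}
We call $p$ \emph{slow of order $m$} if $\partial_\phi^bp\in\Sigma^{m+\kappa b}$ for all $b\ge0$.

\begin{lemma}\label{step1}
There are an admissible $U$ and a small real symbol $p$, slow of order $1$ and vanishing for $I\le1$, such that $U^*(K_0+\e V)U\equiv K_0+p^w$.
\end{lemma}

\begin{proof}
Take a real $\chi\in C_c^\infty(\R)$ with $\int\chi=1$, and put $\chi_1(y)=\int_{-\infty}^y\chi-\mathbf 1_{y>0}$. Define
\[
\cA q=\int\chi(y)\,q(\phi+yR^{-\kappa},I)\,dy,\qquad\cB q=R^{-\kappa}\int\chi_1(y)\,q(\phi+yR^{-\kappa},I)\,dy .
\]
Let $\cA_b$ be defined like $\cA$, with $\chi^{(b)}$ in place of $\chi$. Integration by parts gives
\begin{equation}\label{AB}
\partial_\phi\cB q=q-\cA q,\qquad\partial_\phi^b\cA q=(-R^\kappa)^b\cA_bq .
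\end{equation}
For bounded $y$, the rotation $z\mapsto z'=(x',\xi')$ by the angle $yR^{-\kappa}$ preserves $R$ and satisfies $|\partial_z^j(z'-z)|\le CR^{1-\kappa-|j|}$. Since $\kappa>\frac12$, for $a+b\ge1$ we get
\[
|\partial_x^a\partial_\xi^bx'|\le CR^{-b/2},\qquad|\partial_x^a\partial_\xi^b\xi'|\le CR^{1/2-b/2}.
\]
By the chain rule, composition with this rotation preserves $\Sigma^m$. So if $q\in\Sigma^m$, then $\cA q$ is slow of order $m$ and $\cB q\in\Sigma^{m-\kappa}$.

Consider $K=K_0+(p+q)^w$, where $p$ is slow of order $1$ and $q\in\Sigma^m$ with $m\le1$, both small and real. Initially $p=0$, $q=\e V$ and $m=1$. Put $X=\cB q$. By \eqref{comm} and \eqref{AB}, the symbol of $\ii[X^w,K]$ is
\[
\cA q-q-\dot X+\mb{X,p+q}.
\]
The last two terms lie in $\Sigma^{m-\delta}$ by Lemma \ref{calc}(a). Each further commutator with $X^w$ lowers the order by at least $\delta$. So \eqref{lie}, with $L$ large, gives
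\[
e^{\ii X^w}Ke^{-\ii X^w}\equiv K_0+(p+\cA q+q_+)^w,\qquad q_+\in\Sigma^{m-\delta}\text{ small and real}.
\]
After finitely many such steps $q\in\Sigma^{-M'}$, and it can be discarded. Finally we multiply $p$ by a function of $I$ that vanishes for $I\le1$ and equals $1$ for $I\ge2$.
\end{proof}

The following observation is the source of the gain in the next step.

\begin{lemma}\label{conc}
If $p$ is slow of order $m$ and vanishes for $I\le1$, then $p\in\cS^m$ and $\partial_Ip\in\cG^{m-1}$.
\end{lemma}

\begin{proof}
Let $q=\partial_\phi^b\partial^\alpha p$ and $m'=m+\kappa b$. Then $q\in\Sigma^{m'}$ and $\partial_\phi q\in\Sigma^{m'+\kappa}$. The radial derivative is $\partial_{|z|}=\sin\phi\,\partial_x+\cos\phi\,\partial_\xi$, and its coefficients are constant along rays. Hence, for $a\ge1$,
\[
\partial_{|z|}^aq=\sin^a\phi\;\partial_x^aq+O(R^{m'-1/2}).
\]
We have $|\partial_x^aq|\le CR^{m'}$, and also
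\[
|\xi\,\partial_x^aq|=|\partial_x^{a-1}(\partial_\phi q+x\partial_\xi q)|\le CR^{m'+\kappa}.
\]
Together with \eqref{weight}, these bounds give $|\partial_{|z|}^aq|\le C\mathsf wR^{m'}$ for $a\ge1$. Since $\partial_I=|z|^{-1}\partial_{|z|}$, the lemma follows.
\end{proof}

\subsection{The Hamilton--Jacobi equation}\label{HJ}
For $F=\sum_kF_k(\phi,I)e^{\ii k\cdot\theta}$, let $\overline F$ be the mean of $F$ over $(\phi,\theta)$. Take a smooth function $\chi_0$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\zeta_k(\omega)=\chi_0(\gamma^{-1}|k|^{n+1}|1-e^{2\pi\ii\omega\cdot k}|)$. We define
\begin{align*}
\cL^{-1}F={}&\frac1{2\pi}\int_0^{2\pi}(\pi-y)F_0(\phi-y,I)\,dy\\
&+\sum_{k\ne0}\frac{\zeta_k(\omega)\,e^{\ii k\cdot\theta}}{1-e^{-2\pi\ii\omega\cdot k}}\int_0^{2\pi}e^{-\ii y\omega\cdot k}F_k(\phi-y,I)\,dy .
\end{align*}
This operator maps real functions to real functions.

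\begin{lemma}\label{hom}
For $\omega\in D^\gamma$ we have $\cL\cL^{-1}F=F-\overline F$. The maps $F\mapsto\cL^{-1}F$, $\partial_\phi\cL^{-1}F$ and $\overline F$ preserve $\cS^m$ and $\Gamma^m$. If $F\in\cG^m$, then $\cL^{-1}F$ and $\overline F$ belong to $\cS^{m-\beta}$. The bounds lose a factor $C\gamma^{-2}$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\cL\cL^{-1}F=F_0-\overline F+\sum_{k\ne0}\zeta_kF_ke^{\ii k\cdot\theta},
\]
and $\zeta_k=1$ on $D^\gamma$. The operator $\cL^{-1}$ commutes with $\partial_I$, $\partial_\phi$ and $\partial_\theta$. The multiplier of $F_k$ under the integral, and its $\omega$-derivative, are at most $C\gamma^{-2}|k|^{2n+3}$. So at fixed $I$ the supremum of $\cL^{-1}F$ is controlled by the norms in $L^1(d\phi)$ of $3n+4$ derivatives of $F$ in $\theta$. The same holds after differentiation. With \eqref{weight}, this proves the claims on $\cL^{-1}F$, and those on $\overline F$ are immediate. For $\partial_\phi\cL^{-1}F$, subtract $\omega\cdot\partial_\theta\cL^{-1}F$ from the displayed formula.
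\end{proof}

We now denote the new action variable by $J$, and use the same classes for functions of $(\phi,J)$.

\begin{lemma}\label{eik}
Let $p$ be as in Lemma \ref{step1}. There are real functions $S(\phi,J,\theta)$, $f(J)$ and $e(\phi,J,\theta)$ such that, for $\omega\in D^\gamma$,
\begin{equation}\label{eikonal}
\cL S+p(\phi,J+\partial_\phi S,\theta)=f(J)+e .
\end{equation}
They satisfy
\[
S,\ \partial_\phi S,\ f\in\cS^1,\qquad\partial_JS,\ \partial_Jf\in\cS^{-\beta},\qquad e\in\cS^{4\delta},
\]
and all these functions are small in the indicated classes.
\end{lemma}

\begin{proof}
By Lemmas \ref{conc} and \ref{change}, the map $I\mapsto E=I+p$ has an inverse $E\mapsto E-G$ with $G\in\cS^1$ small. Omitting $\theta$ from the notation, we have
\[
G(\phi,E)=p(\phi,E-G),\qquad\partial_EG=\frac{\partial_Ip}{1+\partial_Ip}(\phi,E-G)\in\cG^0 .
\]
Set $u_0=0$, and for $j=0,1,2$ define
\[
F_j=G(\phi,J+u_j),\qquad u_{j+1}=\overline{F_j}+\omega\cdot\partial_\theta\cL^{-1}F_j .
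\]
By Lemmas \ref{change} and \ref{hom}, all $F_j$ and $u_j$ are small in $\cS^1$. Moreover
\[
\partial_JF_j=(1+\partial_Ju_j)\,\partial_EG(\phi,J+u_j)\in\cG^0.
\]
If $u_j-u_{j-1}\in\cS^m$, then
\[
F_j-F_{j-1}=(u_j-u_{j-1})\int_0^1\partial_EG\big(\phi,J+u_{j-1}+y(u_j-u_{j-1})\big)dy\in\cG^m ,
\]
and so $u_{j+1}-u_j\in\cS^{m-\beta}$ by Lemma \ref{hom}. Starting from $u_1-u_0\in\cS^1$, we get $u_3-u_2\in\cS^{1-2\beta}=\cS^{4\delta}$.

Put $S=-\cL^{-1}F_2$ and $f=\overline{F_2}$. Their stated properties follow from Lemma \ref{hom}, because $F_2\in\cS^1$ and $\partial_JF_2\in\cG^0$. For $\omega\in D^\gamma$ we have $\cL S=f-F_2$, hence $\partial_\phi S=u_3-F_2$. Also $F_2=p(\phi,J+u_2-F_2)$. Therefore \eqref{eikonal} holds with
\[
e=(u_3-u_2)\int_0^1\partial_Ip\big(\phi,J+u_2-F_2+y(u_3-u_2)\big)dy\in\cS^{4\delta}.\qedhere
\]
\end{proof}

\subsection{Quantization of the canonical map}
\begin{lemma}\label{step2}
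There are an admissible $U$ and a small real $q\in\Gamma^0$ such that
\[
U^*(K_0+p^w)U\equiv K_0+f(I)^w+q^w.
\]
\end{lemma}

\begin{proof}
(a) \emph{The classical flow.} In this proof the subscripts $\phi$ and $J$ denote partial derivatives in the variables $(\phi,J)$. For $0\le t\le1$, the relations
\[
I=J+tS_\phi(\phi,J),\qquad\psi=\phi+tS_J(\phi,J)
\]
define a map $\Theta_t:(\psi,J)\mapsto(\phi,I)$. Indeed $S_\phi\in\cS^1$ is small, so $\Delta=1+tS_{\phi J}$ is close to $1$. By Lemma \ref{change}, composition with $\Theta_t^{\pm1}$ preserves $\Gamma^m$.

Solving the first relation for $J$, we regard
\[
X_t=-S(\phi,J),\qquad p_t=f(J)-t(\cL S)(\phi,J)
\]
as functions of $(\phi,I)$. Both are small in $\cS^1$. We have $p_0=f$, and $p_1=p-e$ by \eqref{eikonal}. Furthermore
\begin{equation}\label{dX}
\partial_IX_t=-\frac{S_J}\Delta\in\cS^{-\beta},\qquad\partial_\phi X_t=-S_\phi+\frac{tS_JS_{\phi\phi}}\Delta\in\cS^{1+3\delta}.
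\end{equation}

Let $\cD=\partial_t+\{X_t,\cdot\}$, acting on functions of $(t,\phi,I)$. In the variables $(\phi,J)$ the bracket is $\{F,F'\}=\Delta^{-1}(F_JF'_\phi-F_\phi F'_J)$. At fixed $(\phi,I)$ we have $\partial_tJ=-S_\phi/\Delta$ and $\dot J=-t\dot S_\phi/\Delta$. So in the variables $(t,\phi,J)$ the operator $\cD$ becomes
\[
\partial_t-\Delta^{-1}S_J\,\partial_\phi .
\]
It annihilates $J$ and $\psi$. This means that $\Theta_t$ is the Hamiltonian flow of $X_t$. Since $I+p_t=J+f(J)-t\dot S$, we also find
\begin{equation}\label{exact}
\cD(I+p_t)=-\dot S+t\Delta^{-1}S_J\dot S_\phi=\dot X_t .
\end{equation}

(b) \emph{The quantum flow.} Let $U_t$ be the operators that Lemma \ref{flow} associates with $X_t$. By \eqref{comm} and \eqref{exact},
\[
\frac d{dt}U_t^*(K_0+p_t^w)U_t=U_t^*\varrho_t^wU_t,\qquad\varrho_t=\mb{X_t,p_t}-\{X_t,p_t\}.
\]
By \eqref{dX} and Lemma \ref{calc}(c), $\varrho_t$ is small in $\Gamma^0$. Thus
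\begin{equation}\label{almost}
U_1^*(K_0+p^w)U_1=K_0+f^w+U_1^*e^wU_1+\int_0^1U_t^*\varrho_t^wU_t\,dt ,
\end{equation}
where $e$, regarded as a function of $(\phi,I)$, is also small in $\Gamma^0$.

(c) \emph{Egorov's theorem.} Let $a\in\Gamma^m$ be small and real, with $m\le0$. For $0\le t'\le t$ put $a_{t'}=a\circ\Theta_t\circ\Theta_{t'}^{-1}\in\Gamma^m$. This family is annihilated by $\partial_{t'}+\{X_{t'},\cdot\}$. Differentiating $U_{t'}^*a_{t'}^wU_{t'}$ in $t'$, we obtain
\[
U_t^*a^wU_t=(a\circ\Theta_t)^w+\int_0^tU_{t'}^*\big(\mb{X_{t'},a_{t'}}-\{X_{t'},a_{t'}\}\big)^wU_{t'}\,dt'.
\]
The symbol under the integral lies in $\Gamma^{m-1/2}$ by Lemma \ref{calc}(b). Apply the same formula to it, and do this $2M'+2$ times in all. The last integral is then small in $\cO^{-M'}$, by Lemmas \ref{calc}(d) and \ref{flow}. So $U_t^*a^wU_t\equiv b^w$ with $b$ small and real in $\Gamma^m$, uniformly in $t$. Applying this to the last two terms of \eqref{almost} proves the lemma.
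\end{proof}

\subsection{The terms of lower order}
\begin{lemma}\label{step3}
There are an admissible $U$ and a small real $f'\in\Gamma^0$, depending only on $I$ and $\omega$ and vanishing for $I\le1$, such that
\[
U^*(K_0+f^w+q^w)U\equiv K_0+(f+f')^w.
\]
\end{lemma}

\begin{proof}
Consider $K=K_0+f^w+q^w$ with $q\in\Gamma^m$, $m\le0$. About $f=f(I)$ we use only that $f\in\Gamma^1$ and $\partial_If\in\Gamma^{-1/2}$. We may assume that $q$ vanishes for $I\le1$. Put $X=\cL^{-1}q$. By Lemma \ref{hom}, both $X$ and $\partial_\phi X$ lie in $\Gamma^m$. The symbol of $\ii[X^w,K]$ is
\[
\overline q-q+\mb{X,f}+\mb{X,q}.
\]
We have $\{X,f\}=-\partial_If\,\partial_\phi X\in\Gamma^{m-1/2}$. So both brackets lie in $\Gamma^{m-1/2}$, by Lemma \ref{calc}(b). Each further commutator with $X^w$ gains at least $\frac12$. Hence \eqref{lie}, with $L=2M'+3$, gives
\[
e^{\ii X^w}Ke^{-\ii X^w}\equiv K_0+(f+\overline q)^w+q_+^w,\qquad q_+\in\Gamma^{m-1/2}\text{ small and real}.
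\]
Since $\partial_I\overline q\in\Gamma^{m-1}$, the function $f+\overline q$ has the two properties that we used. After $2M'+2$ steps the term $q$ can be discarded.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{end}
(a) Lemmas \ref{step1}, \ref{step2} and \ref{step3} give an admissible $U$ such that
\[
U^*(K_0+\e V)U=K_0+F^w+Q\quad\text{on }D^\gamma,\qquad F=f+f',
\]
with $Q$ Hermitian and small in $\cO^{-M'}$. The bounds on $U$ follow from Lemma \ref{flow}. For $|\alpha|\le M+1$ we have $|\partial^\alpha Q_{ij}|\le C\e^{1/2}\max(i,j)^{-M}$, because $M'=3M+1$. This gives the bound on $\widehat Q_{ij}(k)$.

The operator $F^w$ commutes with $T$, so $F^w=\diag(f_j)$. It has order $1$, so $|f_j|\le C\e^{1/2}j^{1/2}$. Let $A=(x-\partial_x)/\sqrt2$. Then
\[
[F^w,A]h_j=\sqrt j\,(f_{j+1}-f_j)h_{j+1}.
\]
The symbol of $[F^w,A]$ is a linear combination of $x\partial_IF$ and $\xi\partial_IF$, and it is small in $\Gamma^{1/2}$. By Lemma \ref{calc}(d), $f_{j+1}-f_j$ and its $\omega$-derivative are at most $C\e^{1/2}j^{-1/4+\sigma}\le C\e^{1/2}j^{-1/5}$. Undoing the rescaling, we obtain \eqref{nf} and its estimates.

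(b) We turn to \eqref{extra}, and follow the same construction with $V,V_1\in\Sigma^\mu$. In Lemma \ref{step1}, all the generators and all the symbols $q$ after the first now lie in $\Sigma^{\mu-\kappa}$. So for $I\ge2$ the symbol $p$ is $\e\cA V$ plus a slow symbol of order $\mu-\kappa$.

We claim that $p\in\cG^\mu$. The slow symbol of order $\mu-\kappa$ satisfies the required bounds by Lemma \ref{conc} and \eqref{weight}. Lemma \ref{conc} also covers those derivatives of $\cA V$ that involve $\partial_I$. For the others, use $\xi V=\partial_\phi V_1$ and $|\xi'-\xi|\le CR^{1-\kappa}$. They give
\[
\xi\,\cA_bV=-R^\kappa\cA_{b+1}V_1+O(R^{\mu+1-\kappa})=O(R^{\mu+\kappa}).
\]
Hence $|\cA_bV|\le C\mathsf wR^\mu$, and the same holds for $\partial^\alpha V$. By \eqref{AB} the claim follows.

In Lemma \ref{eik} we now have $G,F_j\in\cG^\mu$, and hence $S,f,u_j,e\in\cS^{\mu-\beta}$. In Lemma \ref{step2} the symbols $X_t$, $\varrho_t$ and $q$ therefore lie in $\Gamma^{\mu-1/2}$. So do $f'$ and the generators in Lemma \ref{step3}. Choose $\delta$ so that $\sigma(M+3)\le\frac12-\mu-\rho$. Then $F^w$ and all the generators have order $-\rho$, together with their derivatives $\partial^\alpha$ for $|\alpha|\le M+2$. Now \eqref{extra} follows from $U_t-\Id=-\ii\int_0^tX_{t'}^wU_{t'}dt'$ and from \eqref{duh} below.

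(c) Finally, let $V$ be only of class $C^r$. We mollify $V$ in $(x,\theta)$, and likewise $V_1$ if it is given. The mollified potentials satisfy \eqref{hyp} uniformly, and they satisfy it for all higher derivatives with non-uniform constants. Apply the above to them with $M+2$ in place of $M$. By convention (ii), the estimates are uniform and the set $D^\gamma$ is the same for all of them.

By the Arzel\`a--Ascoli theorem, along a subsequence each $f_j$ and each $\widehat Q_{ij}(k)$ converges uniformly on $D^\gamma$. The embeddings $\cH^{s+1}\subset\cH^s$ are compact. So for fixed $\omega$, along a further subsequence, all $Uh_j$ and $U^*h_j$ converge in $C^1(\T^n,\cH^2)$. The limit $U$ is unitary, and \eqref{nf} and the estimates pass to the limit. \qed

\section{Appendix}

\subsection{The Weyl calculus}
We use the following facts from \cite[Theorems 18.5.4 and 18.6.3]{Hor}. Let $g$ be a slowly varying, temperate metric on $\R^2$. Its symplectic dual is $g^*=g/\det g$. Suppose that $h=(\det g)^{1/2}$ is bounded, and let $m_1,m_2$ be $g$-continuous temperate weights. If $p\in S(m_1,g)$ and $q\in S(m_2,g)$, then the symbol of $p^wq^w$, minus the terms of order less than $N$ in its Moyal expansion, lies in $S(m_1m_2h^N,g)$. Symbols in $S(1,g)$ give bounded operators on $L^2$. In both statements the bounds depend on finitely many seminorms.

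\begin{proof}[Proof of Lemma \ref{calc}]
The class $\Sigma^m$ corresponds to $S(R^m,dx^2+R^{-1}d\xi^2)$. This metric is slowly varying. It is temperate because its dual dominates $|dz|^2$. Here $h=R^{-1/2}$, which gives (a).

For $\Gamma^m$ we use the metric
\[
g_z(w)=R^{2\sigma}\big(R^{-2}(z\cdot w)^2+R^{-1}|w|^2\big).
\]
Its radial and tangential eigenvalues are comparable to $R^{2\sigma}$ and $R^{2\sigma-1}$. So $h$ is comparable to $R^{2\sigma-1/2}$, and $g_z^*(w)\ge C^{-1}R^{-2\sigma}|w|^2$.

If $|z-z'|\le R/2$, then $\la z'\ra$ is comparable to $R$. From $|z'\cdot w-z\cdot w|\le|z-z'||w|$ we get
\[
\big(g_{z'}(w)/g_z(w)\big)^{\pm1}\le C(1+R^{-1}|z-z'|^2)\le C\big(1+g_z(z-z')\big).
\]
This proves slow variation. Since $g\le Cg^*$, it also proves temperance for such pairs. If $|z-z'|>R/2$, then $R$ and $\la z'\ra$ are at most $C|z-z'|$, while $g_z^*(z-z')\ge C^{-1}|z-z'|^{2-2\sigma}$. Temperance follows in this case too. The same two cases show that the weights $R^m$ are admissible.

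Next we compare $g$ with polar coordinates. Fix $z_0$ with $|z_0|\ge1$, put $R_0=\la z_0\ra$, and measure the angle $\phi$ from $z_0$. Up to bounded factors, orthonormal coordinates for $g_{z_0}$ are
\[
R_0^\sigma(|z|\cos\phi-|z_0|),\qquad R_0^{\sigma-1/2}|z|\sin\phi .
\]
Regard them as functions of $R_0^\sigma(|z|-|z_0|)$ and $R_0^{1/2+\sigma}\phi$. At $z_0$ all their derivatives are bounded uniformly, and the Jacobian matrix is $\diag(1,|z_0|/R_0)$. So the derivatives of positive order of a function at $z_0$ obey equivalent bounds in the two systems. As $\partial_I=|z|^{-1}\partial_{|z|}$, we conclude that $p\in\Gamma^m$ if and only if $\partial^\alpha p\in S(R^{m+\sigma(1+|\alpha|)},g)$ for all $\alpha$. Similarly, if $p\in\cS^m$ then $\partial^\alpha p\in S(R^m,g)$.

Only terms of odd order occur in the expansion of $\mb{p,q}$. Taking $N=1$ and $N=3$ gives (b). For (c) take $N=5$. The remainder then lies in $\Gamma^{2-5/2}$. The term of order three involves only derivatives of $p$ of positive order in $z$. By hypothesis and the comparison above, these obey the bounds of a symbol in $\Gamma^{1/2}$. So this term lies in $\Gamma^{1/2+1-3/2}=\Gamma^0$.

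For (d), recall that the Weyl symbol of $T^{s/2}$ belongs to $S(R^s,R^{-2}|dz|^2)$; see \cite{Hel}. This class is contained in the class of weight $R^s$ for each of our two metrics. So if $p$ has weight $R^m$, then $T^{s/2}p^wT^{-(s+m)/2}$ has a symbol of weight $1$, and it is bounded on $L^2$.
\end{proof}

\subsection{Flows and changes of variables}
\begin{proof}[Proof of Lemma \ref{flow}]
This is the usual energy argument; compare \cite{MR}. In each of the three cases $X_t^w$ has order $1$, and $[T,X_t^w]=-2\ii(\partial_\phi X_t)^w$ has order $2$. So $[T^l,X_t^w]$ has order $2l$ for every integer $l\ge1$.

Replace $X_t^w$ by the bounded operator $(1+\eta T)^{-1}X_t^w(1+\eta T)^{-1}$, where $\eta>0$. Gronwall's inequality for $\|T^lu\|_0^2$ bounds the resulting propagator on $\cH^{2l}$, uniformly in $\eta$ and in both directions of time. As $\eta\to0$ these propagators converge strongly to a unitary solution. By duality and interpolation it is bounded on every $\cH^s$.

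For a first derivative $\partial$ in $(\theta,\omega)$ we have
\begin{equation}\label{duh}
\partial U_t=-\ii\int_0^tU_tU_{t'}^*(\partial X_{t'})^wU_{t'}\,dt' .
\end{equation}
For $\alpha\ne0$ the operator $(\partial^\alpha X_t)^w$ has order $|\alpha|$. Induction on \eqref{duh} therefore gives $U_t^{\pm1}\in\cO^0$. The last claim follows from $U_t-\Id=-\ii\int_0^tX_{t'}^wU_{t'}dt'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{change}]
All the maps are the identity for $I\le1$. Near a circle $R=R_0$ we use the variables $I/R_0$ and $R_0^\kappa\phi$, together with $(\theta,\omega)$. In these variables, $\cS^m$ means that all derivatives are $O(R_0^m)$. Up to an increase of $\sigma$, $\Gamma^m$ means that the derivatives of order $l$ are $O(R_0^{m+\sigma(1+l)})$.

In (a) the map becomes a perturbation of the identity by $u/R_0$, which is small together with its derivatives. It fixes $\phi$, and it changes $R$ and $\mathsf w$ by bounded factors. The claim follows from the inverse function theorem and the chain rule.

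In (b) the perturbation is $R_0^\kappa v$, and all its derivatives are $O(R_0^{3\delta})$. A derivative of order $l$ of the inverse map is a sum of products of at most $2l$ such derivatives, divided by powers of $1+\partial_\phi v\ge\frac12$. So it is $O(R_0^{6\delta l})$. By the chain rule, composition with the map or with its inverse only increases $\sigma$ by a fixed multiple of $\delta$.
\end{proof}

\end{document}
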